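# Large-field scattering and finite-time blow-up for the relativistic Vlasov–Klein–Gordon system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen proved global existence and scattering for the three-dimensional relativistic Vlasov–Klein–Gordon system when the field and the distribution function are both small and the momenta are compactly supported. We remove the smallness of the field and the support assumption, lower the regularity, and improve the convergence rate of the trajectories. The distribution function may also be large if the data are sufficiently dispersed. We then show that some restriction is necessary: spherically symmetric, compactly supported data of negative energy always blow up in finite time.

## 1. Introduction

For $x,v\in\mathbb R^3$, with $\langle v\rangle=(1+|v|^2)^{1/2}$ and $\hat v=v/\langle v\rangle$, consider
$$
\partial_tf+\hat v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=-\nabla\phi,\qquad
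(\partial_t^2-\Delta+1)\phi=-\rho,\qquad \rho=\int f\,dv. \tag{1}
$$
A classical solution has $f\in C^1$ and $\phi\in C^2$.

### 1.1 Previous results

Kunzinger, Rein, Steinbauer and Teschl constructed global weak solutions under a size restriction [9]. They also proved the following [10, Theorems 3.1 and 3.3].

> **Local theory.** Data $0\le f_0\in C_c^1$, $\phi_0\in C_b^3$, $\phi_1\in C_b^2$ launch a unique classical solution on a maximal interval $[0,T^*)$, with $f(t)$ compactly supported. If $T^*<\infty$, then $\|E(t)\|_\infty$ and the momentum support of $f$ are unbounded on $[0,T^*)$.

Whether $T^*<\infty$ can occur was left open; see [10, 12].

The best global result in three dimensions is due to Nguyen [12, Theorem 1.1]. He assumes that $f_0$ is compactly supported in $v$ and that $(f_0,\phi_0,\phi_1)$ is small in $H^9\times H^{10}\times H^9$. The solution is then global, and $E$ is the sum of an oscillatory part of size $t^{-3/2}$ and a remainder of size $t^{-3}$. Momenta converge at rate $t^{-3/2}$, and positions approach straight lines at rate $t^{-1/2}$.

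We read that theorem with two conventions. Its proof also uses $L^1_x$-type norms of the data, and some such localization is needed for any decay rate. Also, the limiting line, printed there as $x+tV_\infty$, is $X_\infty+t\hat V_\infty$.

Small solutions have also been studied with added damping by Ha and Lee [7], and in dimensions $n\ge4$ by Lee [11]. For massless fields, large-field results are known for Vlasov–Maxwell [14, 2]. They are also known for Vlasov–wave systems without null structure, under stretched exponential decay in $v$ [3]. Those proofs use improved decay inside the light cone, which Klein–Gordon fields do not have.

### 1.2 New results

Let $D=-i\nabla_x$ and $\Lambda=\langle D\rangle$. Let $\Pi_\lambda$, $\lambda=1,2,4,\dots$, be the inhomogeneous Littlewood–Paley projections. We encode the real field and its data by
$$u=\phi+i\Lambda^{-1}\partial_t\phi,\qquad u_0=\phi_0+i\Lambda^{-1}\phi_1 .$$
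For $s\ge0$ put
$$\|h\|_{Y_s}=\sup_\lambda\lambda^5\big(\|\Pi_\lambda h\|_{1}+\langle s\rangle^{3/2}\|\Pi_\lambda h\|_{2}\big).$$
Thus $\|u_0\|_{Y_0}<\infty$ if $\phi_0\in W^{5,1}\cap H^5$ and $\phi_1\in W^{4,1}\cap H^4$. For real $f_0\in C^3(\mathbb R^6)$ put
$$F_R(x)=\sup_{|y-x|<R,\ v\in\mathbb R^3}\langle v\rangle^{15}\sum_{|\alpha|\le3}|\partial_{x,v}^\alpha f_0(y,v)|,\qquad \|f_0\|_*=\int F_1\,dx .$$
This is finite if the derivatives up to order three are $O(\langle x\rangle^{-3-\delta}\langle v\rangle^{-15})$ for some $\delta>0$.

**Theorem 1.** For every $A\ge1$ there is $\varepsilon_0>0$ with the following property. Let $t_0\ge0$ and $\varepsilon=\|f_0\|_*$, and assume
$$\|u_0\|_{Y_0}+\varepsilon\le A,\qquad \varepsilon\le\varepsilon_0\langle t_0\rangle^{1/4}.$$
Then (1), with data
$$f(t_0,x,v)=f_0(x-t_0\hat v,v),\qquad u(t_0)=e^{-it_0\Lambda}u_0, \tag{2}$$
has a classical solution on $[t_0,\infty)$. It is unique among classical solutions with $u\in C_tH^1$ and with $\|E\|_\infty$ and $\|\langle v\rangle^2f\|_{L^2_{x,v}}$ locally bounded in time. The following hold with constants depending only on $A$.

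**(a) Decay.** One has $E=E^{osc}_++E^{osc}_-+E^r$, with
$$\|E_\pm^{osc}(t)\|_{W^{1,p}}\lesssim(\|u_0\|_{Y_0}+\varepsilon)\langle t\rangle^{-3(1/2-1/p)},\qquad 2\le p\le\infty,$$
$$\|E^r(t)\|_{W^{1,p}}+\|\rho(t)\|_{W^{2,p}}\lesssim\varepsilon\langle t\rangle^{-3(1-1/p)},\qquad 1\le p\le\infty .$$

**(b) Scattering of the field.** There is $u_\infty\in H^4$ with $\|u(t)-e^{-it\Lambda}u_\infty\|_{H^3}\lesssim\varepsilon\langle t\rangle^{-3/2}$.

**(c) Trajectories.** Uniformly over all characteristics $(X,V)$,
$$|V(t)-V_\infty|\lesssim\langle t\rangle^{-3/2},\qquad |X(t)-X_\infty-t\hat V_\infty|\lesssim\langle t\rangle^{-1}$$
for some $(X_\infty,V_\infty)$. The final momentum $V_\infty$ is a $C^1$ function of the initial point.

**(d) Scattering of $f$.** There is a continuous $f_\infty$ with
$$\|f(t,x+t\hat v,v)-f_\infty(x,v)\|_{L^1_{x,v}\cap L^\infty_{x,v}}\lesssim\varepsilon\langle t\rangle^{-1/2}.$$
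Along each characteristic, $f$ equals $f_\infty(X_\infty,V_\infty)$.

For $t_0=0$ this is the usual Cauchy problem. Compared with [12]:

- the field may be arbitrarily large;
- polynomial decay in $v$ replaces compact support;
- three derivatives of $f_0$ and five of $\phi_0$ suffice;
- positions converge at rate $t^{-1}$ instead of $t^{-1/2}$.

For large $t_0$ no smallness is required. Arbitrary data of finite norm, once freely evolved for long enough, launch a global scattering solution. In particular, the mass and the $L^p$ norms of $f$ are unrestricted.

Our second result concerns the energy
$$H=\iint(\langle v\rangle+\phi_0)f_0\,dx\,dv+\mathcal E,\qquad \mathcal E=\frac12\int(\phi_1^2+|\nabla\phi_0|^2+\phi_0^2)\,dx .$$
Data are *spherically symmetric* if they are invariant under $(x,v)\mapsto(Ox,Ov)$ for all $O\in SO(3)$.

**Theorem 2.** Let $0\le f_0\in C^1_c$, $\phi_0\in C^3_c$, $\phi_1\in C_c^2$ be spherically symmetric. If $H<0$, then $T^*<\infty$.

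So global regularity fails for (1), in contrast with the result announced for Vlasov–Maxwell in [13]. Inequality (25) below bounds $T^*$ explicitly. Theorem 2 is the analogue, for a retarded field, of the Glassey–Schaeffer theorem for the attractive relativistic Vlasov–Poisson system [5]. To our knowledge it is the first blow-up result for (1).

**Corollary 3.** Let $0\le g\in C_c^\infty(\mathbb R^6)$ be nonzero and spherically symmetric. There is a radial $\phi_0\in C_c^\infty$ such that the solution with data $(\mu g,\phi_0,0)$ at time $0$ is global and scatters for small $\mu>0$, and blows up in finite time for large $\mu$.

*Proof.* Choose $\phi_0$ with $\langle v\rangle+\phi_0\le-1$ on the support of $g$. Then $H\le\mathcal E-\mu\|g\|_1$. Apply Theorems 1 and 2. ∎

Thus, of the two smallness assumptions in [12], the one on the field can be dropped, but they cannot both be dropped.

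**Methods.** Theorem 1 builds on Nguyen's idea of integrating by parts in time, both along trajectories and in Duhamel's formula; see also the nonresonant smoothing of [4]. We add bounds for these corrections that are uniform in the momentum, and apply them to the variational equations with the momentum frozen. This gives a linear Gronwall inequality whose coefficient is integrable and independent of $v$, so it need not be small.

Theorem 2 starts from a dilation identity in backward light cones, a device known for semilinear waves [1, 8]. Here the particle flux through the cone has no sign. We control it by averaging over the vertex and using angular momentum and the maximal function.

## 2. Linear estimates

Constants in this section are absolute unless indicated. Put $\|h\|_{B^j}=\sum_\lambda\lambda^j\|\Pi_\lambda h\|_\infty$ and
$$[h]_t=\langle t\rangle^{3/2}\|h\|_{B^2}+\langle t\rangle^{3/4}\|h\|_{B^3}+\|h\|_{H^4}.$$
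We use the standard dispersive estimate (see [6])
$$\|\Pi_\lambda e^{-it\Lambda}h\|_\infty\lesssim\lambda^{5/2}|t|^{-3/2}\|\Pi_\lambda h\|_1 .$$

**Lemma 4.** For $0\le s\le t$, $\ [e^{-i(t-s)\Lambda}h]_t\le C_0\|h\|_{Y_s}$.

*Proof.* Let $\|h\|_{Y_s}=1$. The $H^4$ bound is immediate. Bernstein's inequality gives
$$\|\Pi_\lambda e^{-i(t-s)\Lambda}h\|_\infty\lesssim\lambda^{-7/2}\langle s\rangle^{-3/2},$$
which suffices if $t\le2s+1$. Otherwise $t-s\gtrsim\langle t\rangle$, and the same norm is $\lesssim\min(\lambda^{-7/2},\lambda^{-5/2}\langle t\rangle^{-3/2})$. Multiply by $\lambda^2$ or $\lambda^3$ and sum, splitting at $\lambda=\langle t\rangle^{3/2}$. ∎

For $w\in\mathbb R^3$ let $L_w=1-\Delta+(\hat w\cdot\nabla)^2$.

**Lemma 5.** For $j=0,1$,
$$\|\nabla_w^jL_w^{-1}h\|_\infty\lesssim\|h\|_\infty,\qquad \|\nabla_w^j\nabla_xL_w^{-1}h\|_\infty\lesssim\langle w\rangle\|h\|_\infty,$$
$$\|\nabla_w^jL_w^{-1}\Pi_\lambda h\|_\infty\lesssim\langle w\rangle^2\lambda^{-2}\|\Pi_\lambda h\|_\infty .$$

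*Proof.* Let $S=(I+w\otimes w)^{1/2}$ and $\zeta=S^{-1}k$. Then $S^{-2}=I-\hat w\otimes\hat w$ and $I\le S\le\langle w\rangle I$. Also
$$k\cdot\hat w=\zeta\cdot w,\qquad \nabla_w(k\cdot\hat w)=\langle w\rangle^{-1}S^{-1}\zeta .$$
The symbols of $L_w^{-1}$ and $\nabla_wL_w^{-1}$ are therefore
$$\langle\zeta\rangle^{-2}\qquad\text{and}\qquad 2(\zeta\cdot\hat w)\,S^{-1}\zeta\,\langle\zeta\rangle^{-4}.$$
As functions of $\zeta$, these are symbols of order $-2$, uniformly in $w$. Their dyadic pieces $\langle\zeta\rangle\sim\mu$ have kernels of $L^1$ norm $O(\mu^{-2})$. After multiplication by $\zeta$ the norm is $O(\mu^{-1})$. These norms are unchanged by a linear change of the frequency variable.

Summing over $\mu$ gives the first bound and, since $k=S\zeta$, the second. In the third bound only $\mu\gtrsim\lambda/\langle w\rangle$ contribute. ∎

Next let $\omega=\langle k\rangle-k\cdot\hat v$ and $m(k,v)=-1/(\langle k\rangle\omega)$.

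**Lemma 6.** For $j=0,1$, $0\le n\le3$ and $1\le p\le\infty$,
$$\Big\|\Pi_\lambda\int(\nabla_v^jm)(D,v)\,g(\cdot,v)\,dv\Big\|_p\lesssim\lambda^{-2-n}\sum_{|\alpha|\le n}\Big\|\int\langle v\rangle^7|\partial_x^\alpha g|\,dv\Big\|_p .$$

*Proof.* We have
$$\omega\ge\frac{\langle k\rangle}{2\langle v\rangle^2},\qquad |\nabla_k\omega|^2=\Big|\frac{k}{\langle k\rangle}-\hat v\Big|^2\le\frac{2\omega}{\langle k\rangle},\qquad |\partial_k^\beta\omega|\lesssim\langle k\rangle^{1-|\beta|}\quad(|\beta|\ge2).$$
Hence $|\partial_k^\beta\omega|\lesssim\omega\,(\langle v\rangle/\langle k\rangle)^{|\beta|}$ for all $\beta$. Since $\nabla_v\omega$ is linear in $k$ with coefficients $O(\langle v\rangle^{-1})$,
$$|\partial_k^\beta\nabla_v^jm|\lesssim\langle v\rangle^{3+|\beta|}\langle k\rangle^{-2-|\beta|}.$$
Four integrations by parts bound the kernel of $\Pi_\lambda\nabla_v^jm$ by $C\langle v\rangle^7\lambda^{-2}\lambda^3\langle\lambda x\rangle^{-4}$. Young's inequality gives the case $n=0$, and Bernstein's inequality gives the others. ∎

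Finally, covering a ball by smaller balls gives $\|F_R\|_1+\|F_R\|_\infty\lesssim_R\varepsilon$. The map $v\mapsto\hat v$ has Jacobian $\langle v\rangle^{-5}$. Hence, for $1\le p\le\infty$,
$$\Big\|\int\langle v\rangle^{-5}F_R(x-t\hat v)\,dv\Big\|_{L^p_x}=\Big\|\int_{|y|<1}F_R(x-ty)\,dy\Big\|_{L^p_x}\lesssim_R\varepsilon\langle t\rangle^{-3(1-1/p)}. \tag{3}$$

## 3. Transport in a large field

In Sections 3 and 4, implicit constants depend only on $A$. With $f(t_0)$ as in (2), put
$$h_0=\int m(D,v)f(t_0,\cdot,v)\,dv .$$
Lemma 6 and (3) give $\|h_0\|_{Y_{t_0}}\le C_1\varepsilon$ with an absolute constant $C_1\ge1$.

For real $\sigma\in C([t_0,\infty);L^2)$ define
$$u[\sigma](t)=e^{-it\Lambda}u_0-i\int_{t_0}^te^{-i(t-s)\Lambda}\Lambda^{-1}\sigma(s)\,ds .$$
Then $\phi=\operatorname{Re}u[\sigma]$ solves $(\partial_t^2-\Delta+1)\phi=-\sigma$. Call $\sigma$ *admissible* if, for all $t\ge t_0$,
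$$\|\sigma(t)\|_{W^{3,\infty}}\le\langle t\rangle^{-5/2},\qquad \big[u[\sigma](t)\big]_t\le C_0C_1A+1. \tag{4}$$
By interpolation, $\sigma\in C_tC^2_b$ and $u[\sigma]\in C_tH^{4-\delta}$ for all $\delta>0$. Thus $\phi\in C^2$, and the system $\dot X=\hat V$, $\dot V=E(s,X)$ has a global, measure-preserving $C^1$ flow.

Set
$$a_n(t)=1,\quad p_n(t)=\langle t\rangle^{-3/2}\quad(n\le2),\qquad a_3(t)=\langle t\rangle^{1/4},\quad p_3(t)=\langle t\rangle^{-3/4}.$$

**Proposition 7.** Let $\sigma$ be admissible, and let $f$ solve the Vlasov equation with field $E=-\nabla\phi$ and data (2). There is $R=R(A)$ such that
$$
\begin{aligned}
|\partial_x^\alpha f(t,x,v)|&\lesssim a_{|\alpha|}(t)\langle v\rangle^{-12}F_R(x-t\hat v),\qquad|\alpha|\le3,\\
|\nabla_vf(t,x,v)|&\lesssim\langle t\rangle\langle v\rangle^{-12}F_R(x-t\hat v).
\end{aligned}\tag{5}
$$
Derivatives of order two and three are understood weakly.

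*Proof.* We use only the field equation and the bounds (4), and both are preserved by mollification in $x$. The flows of the mollified fields converge in $C^1_{loc}$, so (5) passes to the limit. We may therefore assume that $\phi$ and $\sigma$ are smooth in $x$.

**Step 1: a primitive of the force.** Let $T_w=\partial_t+\hat w\cdot\nabla_x$, and define
$$P(t,x,w)=-L_w^{-1}(\partial_t-\hat w\cdot\nabla)\nabla\phi,\qquad Q(t,x,w)=L_w^{-1}\nabla\sigma .$$
Since $T_w(\partial_t-\hat w\cdot\nabla)=(\partial_t^2-\Delta+1)-L_w$, we have
$$T_wP=\nabla\phi+Q. \tag{6}$$
Lemma 5 and (4) give, for $j=0,1$ and $0\le n\le3$,
$$|\nabla_w^j\nabla_x^nP|\lesssim\langle w\rangle^np_n(t),\qquad|\nabla_x^nQ|\lesssim\langle w\rangle^n\langle t\rangle^{-5/2}. \tag{7}$$
Indeed, the first two bounds of Lemma 5 handle $Q$, and also $P$ when $n\le1$. For $n=2,3$ the third bound gives $|\nabla_w^j\nabla_x^nP|\lesssim\langle w\rangle^2\|u[\sigma]\|_{B^n}$.

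Along a characteristic, (6) yields
$$\frac d{ds}\big(V+P(s,X,V)\big)=Q+E\cdot\nabla_wP=O(\langle s\rangle^{-5/2}). \tag{8}$$
Put $Z(s)=X(s)-s\hat V(s)$, so that
$$Z(t)-Z(s)=\int_s^t(\hat V(\tau)-\hat V(t))\,d\tau+s(\hat V(s)-\hat V(t)).$$
It follows that, for $t_0\le s\le t$,
$$|V(t)-V(s)|\lesssim\langle s\rangle^{-3/2},\qquad|Z(t)-Z(s)|\lesssim\langle s\rangle^{-1/2}. \tag{9}$$

**Step 2: corrected variational equations.** Fix $t$, and let $(X(s),V(s))$ be the characteristic equal to $(x,v)$ at time $t$. Put $\gamma=\langle v\rangle$. By (9), $\langle V(s)\rangle\sim\gamma$. Write $\partial^\alpha=\partial_x^\alpha$.

We claim that, for $1\le n=|\alpha|\le3$ and $t_0\le s\le t$,
$$\gamma|\partial^\alpha X|+\langle s\rangle\big(|\partial^\alpha V|+\gamma|\partial^\alpha\hat V|\big)\lesssim\gamma^na_n(t), \tag{10}$$
$$|\partial^\alpha V|+\gamma|\partial^\alpha\hat V|\lesssim\gamma^n\langle s\rangle^{-3/2}\qquad\text{if }n\le2. \tag{11}$$
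We argue by induction on $n$.

For a function $G(s,x,w)$ define the derivative with frozen momentum,
$$G_\alpha(s)=\partial^\alpha\big[G(s,X(s),w)\big]\Big|_{w=V(s)},$$
and set $W_\alpha=\partial^\alpha V+P_\alpha$. For fixed $w$, (6) gives
$$\frac d{ds}P(s,X,w)=\big(\nabla\phi+Q+(\hat V-\hat w)\cdot\nabla_xP\big)(s,X,w).$$
Apply $\partial^\alpha$ and then set $w=V(s)$. The term containing $\nabla\phi$ cancels against $\partial^\alpha\dot V$. The term in which $\hat V-\hat w$ is not differentiated vanishes. Including the time derivative of $w=V(s)$, we obtain
$$\dot W_\alpha=Q_\alpha+E\cdot(\nabla_wP)_\alpha+\sum_{0<\beta\le\alpha}\binom\alpha\beta\,\partial^\beta\hat V\cdot(\nabla_xP)_{\alpha-\beta}. \tag{12}$$

Let $\xi=\gamma|\partial^\alpha X|$ and $\eta=|W_\alpha|$. By the chain rule, $G_\alpha$ is $\nabla_xG\cdot\partial^\alpha X$ plus terms
$$\nabla_x^lG(\partial^{\beta_1}X,\dots,\partial^{\beta_l}X),\qquad 2\le l\le n,\quad \beta_i\neq0,\quad \textstyle\sum\beta_i=\alpha .$$
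By induction, the product of the $l$ lower-order factors is $O(\gamma^{n-l})$. So (7) gives
$$|P_\alpha|+|(\nabla_wP)_\alpha|\lesssim\langle s\rangle^{-3/2}\xi+\gamma^np_n,\qquad|Q_\alpha|\lesssim\langle s\rangle^{-5/2}(\xi+\gamma^n).$$
In the same way, $|(\nabla_xP)_{\alpha-\beta}|\lesssim\gamma^{n-|\beta|+1}p_n$ for $0<\beta<\alpha$.

All derivatives of positive order of $v\mapsto\hat v$ are $O(\langle v\rangle^{-1})$. Together with (11) at lower orders, this gives a constant $C_2=C_2(A)\ge1$ such that, almost everywhere,
$$|\dot\xi|\le|\partial^\alpha V|+\gamma|\partial^\alpha\hat V|\le C_2\big(\eta+\langle s\rangle^{-3/2}\xi+\gamma^np_n\big). \tag{13}$$

In the sum in (12), the term $\beta=\alpha$ is $O(\langle s\rangle^{-3/2}\gamma|\partial^\alpha\hat V|)$. The other terms of the sum are $O(\gamma^n\langle s\rangle^{-3/2}p_n)$ by (11). Since $|E|\lesssim\langle s\rangle^{-3/2}$, we conclude that
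$$|\dot W_\alpha|\lesssim\langle s\rangle^{-3/2}\eta+\langle s\rangle^{-5/2}\xi+\gamma^n\langle s\rangle^{-1}p_n. \tag{14}$$

For $n=1$ there are no lower-order products. In that case (13) and (14) hold without their last terms, and for a derivative with respect to any parameter of the characteristic.

**Step 3: Gronwall's inequality.** Let $N=\xi+C_2(1+s)\eta$. In $-\dot N$, the term $-C_2\eta$ cancels the first term on the right of (13). Therefore
$$-\dot N\le C\big(\langle s\rangle^{-3/2}N+\gamma^np_n(s)\big), \tag{15}$$
where $C$ depends only on $A$.

At $s=t$ we have $\xi\le\gamma$ and $\eta\lesssim\gamma^np_n(t)$. Integrating (15) backwards,
$$N(s)\lesssim\gamma^n\Big(1+\langle t\rangle p_n(t)+\int_0^tp_n\Big)\lesssim\gamma^na_n(t).$$
With (13), this proves (10).

If $n\le2$, then (14) now reads $|\dot W_\alpha|\lesssim\langle s\rangle^{-3/2}\eta+\gamma^n\langle s\rangle^{-5/2}$. A second backward integration gives $\eta(s)\lesssim\gamma^n\langle s\rangle^{-3/2}$, and (13) gives (11). This completes the induction.

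For a first derivative in $v$ we have $\xi(t)=0$ and $\eta(t)=1$, and (15) is homogeneous. Thus $N(s)\lesssim\langle t\rangle$.

**Step 4: conclusion.** We have $f(t,x,v)=f_0(Z(t_0),V(t_0))$. Step 3 shows that
$$|\partial_x^\alpha(Z,V)(t_0)|\lesssim\gamma^{|\alpha|}a_{|\alpha|}(t)\quad(1\le|\alpha|\le3),\qquad|\nabla_v(Z,V)(t_0)|\lesssim\langle t\rangle .$$
By (9), $|Z(t_0)-(x-t\hat v)|<R$ for some $R=R(A)$. So $f_0$ and its derivatives up to order three, evaluated at $(Z,V)(t_0)$, are $O(\gamma^{-15}F_R(x-t\hat v))$. The chain rule gives (5). ∎

## 4. Proof of Theorem 1

### 4.1 The field generated by the particles

Let $\sigma$ be admissible, let $f$ be as in Proposition 7, and put $\rho=\rho[\sigma]=\int f\,dv$. By dominated convergence, $\rho\in C_tL^2$. From (3) and (5),
$$\Big\|\int\langle v\rangle^7|\partial_x^\alpha f(t)|\,dv\Big\|_p\lesssim\varepsilon\,a_{|\alpha|}(t)\langle t\rangle^{-3(1-1/p)},\qquad|\alpha|\le3. \tag{16}$$

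Define
$$u^r=\int m(D,v)f\,dv,\qquad\mathcal N=\int(\nabla_vm)(D,v)\cdot(Ef)\,dv .$$
Use the Vlasov equation and $m\omega=-\langle k\rangle^{-1}$, and integrate by parts in $v$. This gives
$$(\partial_t+i\Lambda)u^r=-i\Lambda^{-1}\rho+\mathcal N.$$
Since $u^r(t_0)=h_0$, it follows that $u[\rho]=u^{osc}+u^r$, where
$$u^{osc}(t)=e^{-it\Lambda}u_0-e^{-i(t-t_0)\Lambda}h_0-\int_{t_0}^te^{-i(t-s)\Lambda}\mathcal N(s)\,ds. \tag{17}$$

Lemma 6 and (16) give
$$\|\Pi_\lambda u^r(t)\|_p\lesssim\varepsilon\lambda^{-2-n}a_n(t)\langle t\rangle^{-3(1-1/p)},\qquad n=2,3. \tag{18}$$
Taking $n=3$ yields $[u^r(t)]_t\lesssim\varepsilon\langle t\rangle^{-5/4}$.

To estimate $\mathcal N$, apply Lemma 6 with $n=3$ and Leibniz's rule. Put every derivative of $E$ in $L^2$, using $\|E\|_{H^3}\lesssim1$. Estimate the other factor by (16) with $p=2$ or $p=\infty$. We obtain
$$\lambda^5\|\Pi_\lambda\mathcal N(s)\|_1\lesssim\varepsilon\langle s\rangle^{-5/4},\qquad\lambda^5\|\Pi_\lambda\mathcal N(s)\|_2\lesssim\varepsilon\langle s\rangle^{-11/4}. \tag{19}$$
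That is, $\|\mathcal N(s)\|_{Y_s}\lesssim\varepsilon\langle s\rangle^{-5/4}$. Lemma 4 now gives
$$[u^{osc}(t)]_t+[u^r(t)]_t\le C_0\|u_0\|_{Y_0}+C_0C_1\varepsilon+C(A)\,\varepsilon\langle t_0\rangle^{-1/4}. \tag{20}$$
Also, (16) gives
$$\|\rho(t)\|_{W^{3,\infty}}\le C(A)\,\varepsilon\langle t_0\rangle^{-1/4}\langle t\rangle^{-5/2}.$$
Choose $\varepsilon_0=1/C(A)$. Then $\rho[\sigma]$ is admissible whenever $\sigma$ is.

### 4.2 Existence and uniqueness

Let $\sigma_1,\sigma_2$ be admissible, with fields $E_i$ and distributions $f_i$. Then
$$\|(E_1-E_2)(t)\|_2\le\int_{t_0}^t\|\sigma_1-\sigma_2\|_2\,ds$$
and
$$(\partial_t+\hat v\cdot\nabla_x+E_1\cdot\nabla_v)(f_1-f_2)=-(E_1-E_2)\cdot\nabla_vf_2 .$$
On $[t_0,T]$ the flow of $E_1$ preserves measure and changes $\langle v\rangle$ by a bounded factor. By (5), $\langle v\rangle^2\nabla_vf_2$ is bounded in $L^\infty_xL^2_v$ on this interval. Hence
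$$\|(\rho[\sigma_1]-\rho[\sigma_2])(t)\|_2\lesssim\|\langle v\rangle^2(f_1-f_2)(t)\|_{L^2_{x,v}}\le C_T\int_{t_0}^t\|\sigma_1-\sigma_2\|_2\,ds. \tag{21}$$

The source $0$ is admissible by Lemma 4. By (21), its iterates under $\sigma\mapsto\rho[\sigma]$ converge in $C([t_0,T];L^2)$ for every $T$. The limit is admissible by lower semicontinuity of the norms, and it is a fixed point by (21). This gives a global classical solution.

The proof of (21) uses (5) only for $f_2$. It therefore also gives uniqueness in the stated class.

### 4.3 Asymptotics

**(a)** Put
$$E^r=-\nabla\operatorname{Re}u^r,\qquad E^{osc}_-=-\tfrac12\nabla u^{osc},\qquad E^{osc}_+=\overline{E^{osc}_-}.$$
The bound for $\rho$ follows from (16), and the bound for $E^r$ from (18) with $n=2$. The bound for $E_\pm^{osc}$ follows from (20) by interpolation between $p=2$ and $p=\infty$.

**(b)** By (17) and (19), $e^{it\Lambda}u^{osc}(t)$ converges in $H^4$ at rate $\varepsilon\langle t\rangle^{-7/4}$. By (18), $\|u^r(t)\|_{H^3}\lesssim\varepsilon\langle t\rangle^{-3/2}$.

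**(c)** The regularity noted after (4) makes $P$ and $\nabla_xP$ of class $C^1$. So (8), and (12) for $n=1$, hold without mollification.

The limit $V_\infty$ and its rate come from (9). Fix $w=V_\infty$ and $\gamma=\langle w\rangle$. Since now $\sigma=\rho$, part (a) and Lemma 5 give $|Q|+|\nabla_xQ|\lesssim\langle t\rangle^{-3}$. Integrating (8) from $t$ to $\infty$ and using (7),
$$V(t)=w-P(t,X(t),w)+O(\langle t\rangle^{-2}).$$
Consequently
$$\dot X-\hat w=-(\nabla_w\hat w)P(t,X,w)+O(\langle t\rangle^{-2}). \tag{22}$$

Define $\widetilde P=L_w^{-1}\big(2(\hat w\cdot\nabla)P-\nabla\phi\big)$. By (6),
$$T_w\widetilde P=P+2L_w^{-1}(\hat w\cdot\nabla)Q .$$
Lemma 5 and (7) give $|\widetilde P|\lesssim\gamma\langle t\rangle^{-3/2}$ and $|\nabla_x\widetilde P|\lesssim\gamma^2\langle t\rangle^{-3/2}$. Since $|\hat V-\hat w|\lesssim\gamma^{-1}\langle t\rangle^{-3/2}$,
$$\frac d{dt}\widetilde P(t,X,w)=P(t,X,w)+O(\gamma\langle t\rangle^{-3}).$$
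Insert this in (22) and use $|\nabla_w\hat w|\lesssim\gamma^{-1}$. The quantity $X-t\hat w+(\nabla_w\hat w)\widetilde P$ then has derivative $O(\langle t\rangle^{-2})$, and its last term is $O(\langle t\rangle^{-3/2})$. This proves the estimate for $X$.

Next, differentiate once with respect to the initial point at time $t_0$, and use the homogeneous forms of (13) and (14) forwards in time. With $\eta^*(s)=\sup_{[t_0,s]}\eta$, they give
$$\xi(s)\lesssim\xi(t_0)+\langle s\rangle\eta^*(s),\qquad \eta^*(s)\lesssim\xi(t_0)+\eta(t_0)+\int_{t_0}^s\langle\tau\rangle^{-3/2}\eta^*\,d\tau .$$
Thus $\eta\lesssim\gamma$ and $\xi\lesssim\gamma\langle s\rangle$. It follows that $|\dot W_\alpha|\lesssim\gamma\langle s\rangle^{-3/2}$ and $|P_\alpha|\lesssim\gamma\langle s\rangle^{-1/2}$. So the first derivatives of $V(s)$ converge locally uniformly, and $V_\infty\in C^1$.

**(d)** Let $t'\ge t$, and take the characteristic through $(x+t'\hat v,v)$ at time $t'$. By (9),
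$$|V(t)-v|\lesssim\langle t\rangle^{-3/2},\qquad |X(t)-x-t\hat v|\lesssim\langle t\rangle^{-1/2}.$$
Since $f(t',x+t'\hat v,v)=f(t,X(t),V(t))$, the mean value theorem and (5) give
$$|f(t',x+t'\hat v,v)-f(t,x+t\hat v,v)|\lesssim\langle t\rangle^{-1/2}\langle v\rangle^{-12}F_{R'}(x)$$
for some $R'=R'(A)$. This proves convergence at the stated rate.

Finally, along any characteristic $(Z(t),V(t))\to(X_\infty,V_\infty)$ by (c). The constant value of $f$ along it is therefore $f_\infty(X_\infty,V_\infty)$. ∎

## 5. Proof of Theorem 2

This section is independent of Sections 2–4, and $C$ denotes absolute constants. Let the data be supported in $|x|\le R$, and put
$$M=\iint f_0,\qquad \Omega=\iint\frac{f_0}{|x\times v|},\qquad \mathcal D=\iint x\cdot v\,f_0-\int\phi_1(\phi_0+x\cdot\nabla\phi_0).$$
Here $\Omega<\infty$, because $|x\times v|^{-1}$ is locally integrable.

Fix $L>R$ with $2L<T^*$. If there is no such $L$, there is nothing to prove.

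By uniqueness, the solution is spherically symmetric. Let $r=|x|$ and $\psi=r\phi$. Extended oddly in $r$, with $\rho$ extended evenly, $\psi$ is a $C^2$ solution of
$$\psi_{tt}-\psi_{rr}+\psi=-r\rho .$$
Let $(X(t),V(t))$ be the characteristic starting from $z\in\operatorname{supp}f_0$. The measure $f(t)\,dx\,dv$ is the image of $f_0\,dz$ under the flow. In particular, $\rho\ge0$ and $\int\rho\,dx=M$.

### Step 1: an inequality on light cones

Fix $T\in[L,2L]$. Put $\tau=T-t$ and $\mathcal S\phi=\tau\phi_t-x\cdot\nabla\phi-\phi$. Let
$$e=\tfrac12(\psi_t^2+\psi_r^2+\psi^2),\qquad p=\psi_t\psi_r .$$
The equation for $\psi$ gives
$$\partial_te-\partial_rp=-r\rho\psi_t,\qquad \partial_tp-\partial_r(e-\psi^2)=-r\rho\psi_r .$$
Therefore
$$\partial_t(\tau e-rp)-\partial_r\big(\tau p-r(e-\psi^2)\big)=-\psi^2-r^2\rho\,\mathcal S\phi .$$
Let $I(t)=4\pi\int_0^\tau(\tau e-rp)\,dr$. There is no boundary term at $r=0$, since $\psi_t(t,0)=0$. So
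$$I'(t)=-4\pi\tau(\psi_t-\psi_r)^2\big|_{r=\tau}-4\pi\int_0^\tau\psi^2dr-\int_{|x|<\tau}\rho\,\mathcal S\phi\,dx .$$
Since $I(T)=0$, we obtain
$$\int_0^T\!\!\int_{|x|<T-t}\rho\,\mathcal S\phi\,dx\,dt\le I(0)=T\mathcal E-\int\phi_1(\phi_0+x\cdot\nabla\phi_0)\,dx .$$

Along a characteristic,
$$\frac d{dt}\Big[\tau\big(\langle V\rangle+\phi(t,X)\big)+X\cdot V\Big]=\mathcal S\phi(t,X)-\frac1{\langle V\rangle}\le\mathcal S\phi(t,X).$$
The function $t+|X(t)|$ is strictly increasing, so it equals $T$ at a unique time $t_T=t_T(z)\le T$. At that time the bracket equals $q+\psi$, where $\psi$ is evaluated along the trajectory and
$$q=|X|\langle V\rangle+X\cdot V\ge0 .$$
Integrate over $[0,t_T]$ and then against $f_0\,dz$. Combining with the field inequality gives
$$\int(q+\psi)\big|_{t=t_T(z)}\,f_0(z)\,dz\le TH+\mathcal D. \tag{23}$$

### Step 2: a lower bound for the field

Define
$$g(y)=\frac1{8\pi}\int_0^{2L}\!\!\int\frac{\rho(s,x)}{|x|}\,\mathbf 1_{\{|y-s|\le|x|\}}\,dx\,ds,\qquad y\in\mathbb R .$$

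**Lemma 8.** We have $\|g\|_{L^4(\mathbb R)}\le CML^{1/4}$. Moreover, for $0\le t\le2L$ and $r\ge0$,
$$\psi(t,r)\ge-g(t-r)-C\big(\sqrt{\mathcal E}+M\sqrt L\big).$$

*Proof.* Let $\mathcal M$ be the Hardy–Littlewood maximal operator, which is bounded on $L^{4/3}(\mathbb R)$. For $h\ge0$, Tonelli's theorem gives
$$\int gh\,dy\le\frac M{4\pi}\int_0^{2L}\mathcal Mh(s)\,ds\le CML^{1/4}\|h\|_{4/3}.$$
The first claim follows by duality.

Let $J_0,J_1$ be the Bessel functions, and put $\Gamma(\theta,y)=J_0(\sqrt{\theta^2-y^2})\mathbf 1_{\{|y|<\theta\}}$. Then $\frac12\Gamma$ is the retarded fundamental solution of the one-dimensional Klein–Gordon operator. By oddness,
$$\psi(t,r)=\psi^0(t,r)-\frac1{8\pi}\int_0^t\!\!\int\frac{\Gamma(t-s,r-|x|)-\Gamma(t-s,r+|x|)}{|x|}\,\rho(s,x)\,dx\,ds,$$
where $\psi^0$ is the free solution with the same data. Energy conservation and $H^1(\mathbb R)\subset L^\infty$ give $|\psi^0|\le C\sqrt{\mathcal E}$.

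Let $0<\theta\le2L$. On $y\ge0$, the function $\Gamma(\theta,\cdot)$ jumps from $1$ to $0$ at $y=\theta$. For $0<y<\theta$, use $J_0'=-J_1$, the bound $|J_1(\zeta)|\le C\zeta^{-1/2}$, and $\theta^2-y^2\ge y(\theta-y)$. They give
$$|\partial_y\Gamma|\le Cy(\theta^2-y^2)^{-3/4}\le CL^{1/4}|\theta-y|^{-3/4}.$$
For every $a>0$,
$$\frac1a\int_{r-a}^{r+a}|\theta-y|^{-3/4}dy\le C|\theta-r|^{-3/4},$$
as one sees by separating the cases $a\le|\theta-r|/2$ and $a>|\theta-r|/2$.

Since $\Gamma$ is even in $y$, we may integrate $\partial_y\Gamma$ over $[\,|r-a|,r+a]\subset[r-a,r+a]$. This yields
$$\frac{\Gamma(\theta,r-a)-\Gamma(\theta,r+a)}a\le\frac{\mathbf 1_{\{|\theta-r|\le a\}}}a+CL^{1/4}|\theta-r|^{-3/4}.$$
Take $\theta=t-s$ and $a=|x|$ in the formula for $\psi$. The first term contributes at most $g(t-r)$ to $\psi^0-\psi$. The second contributes at most
$$CML^{1/4}\int_0^{2L}|\theta-r|^{-3/4}d\theta\le CM\sqrt L .\qquad∎$$

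### Step 3: averaging over the vertex

The force is central, so $\ell=|X\times V|$ is constant along each trajectory. It is positive for almost every $z$. Fix such a trajectory, and write $r(t)=|X(t)|>0$. Then $|\dot r|<1$ and $q=r\langle V\rangle(1+\dot r)$. Since
$$r^2\langle V\rangle^2(1-\dot r^2)=r^2\langle V\rangle^2-(X\cdot V)^2=r^2+\ell^2,$$
we have the identity
$$q^2(1-\dot r)=(r^2+\ell^2)(1+\dot r).$$

Evaluate $g$ at $t-r(t)$. Wherever $q<g$, the identity gives
$$(1+\dot r)^2\le2(1+\dot r)\le2\ell^{-2}g^2(1-\dot r).$$
Since $q\ge0$, it follows that at all times
$$(g-q)_+(1+\dot r)\le\sqrt2\,\ell^{-1}g^2(1-\dot r)^{1/2}.$$

Now use the increasing changes of variable $T=t+r(t)$ and $y=t-r(t)$. The Cauchy–Schwarz inequality and Lemma 8 give
$$
\begin{aligned}
\int_L^{2L}(g-q)_+\big|_{t=t_T}\,dT
&\le\frac{\sqrt2}\ell\int_0^{2L}g(t-r(t))^2(1-\dot r)^{1/2}dt\\
&\le\frac{2\sqrt L}\ell\,\|g\|_4^2\le\frac{CM^2L}\ell .
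\end{aligned}\tag{24}
$$

Integrate (23) over $T\in[L,2L]$. The right side becomes $\frac32HL^2+\mathcal DL$. By Lemma 8 and (24), the left side is at least
$$-CML\big(\sqrt{\mathcal E}+M\sqrt L\big)-CM^2\Omega L .$$
Dividing by $L$, we have proved
$$-\tfrac32HL\le\mathcal D+C\big(M\sqrt{\mathcal E}+M^2\Omega+M^2\sqrt L\big)\qquad\text{whenever }R<L<T^*/2. \tag{25}$$
If $H<0$, this fails for large $L$. Hence $T^*<\infty$. By the local theory, $\|E(t)\|_\infty$ and the momentum support are unbounded on $[0,T^*)$. ∎
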